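\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\VF}{\mathfrak{X}^1_d}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Asym}{\operatorname{Asym}}
\newcommand{\WAsym}{\operatorname{\check{A}sym}}
\newcommand{\comp}{\operatorname{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\Pair}[2]{\Big\langle\!\!\Big\langle #1,\,#2\Big\rangle\!\!\Big\rangle}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eg}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\begin{document}

\title{Brackets and Differential Relations in Noncommutative Geometry}
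\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flood, Mantegazza, and Winther used second order jets and symbols to prove that antisymmetrized compositions of noncommutative vector fields are vector fields.
We obtain this theorem from one application of the Leibniz rule to a relation among $1$-forms.
The resulting identity determines exactly which sums of compositions are vector fields, for every first order differential calculus.
Its proof involves no symbols, no representability results, and no $2$-forms.
The holonomic and elemental versions of the theorem follow, as does the characterization of brackets, with no flatness assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
An operator $\Delta$ on the functions of a manifold is a vector field precisely when the rule $a\,db\mapsto a\Delta(b)$ is unambiguous.
In other words, $\Delta$ has to satisfy every linear relation $\sum_j a_j\,db_j=0$ that $d$ satisfies.
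This description remains valid over a noncommutative algebra, where vector fields need not be derivations and need not be closed under commutators.
The purpose of this note is to apply it directly to a sum of compositions of vector fields.

The main theorem of Flood, Mantegazza, and Winther \cite[Theorems 5.16 and 5.32]{Symbols} says that such a sum is a vector field if it is antisymmetric, in the sense that it annihilates the symmetric forms of degree $2$.
They regard the sum as a second order operator, lift it to a $2$-jet module, and show that the lift vanishes on symmetric forms.
To conclude that the order drops, they need to know that this restriction detects the symbol \cite[Propositions 4.10 and 4.15]{Symbols}.
That fact rests on their results on representability and on the exactness of jet sequences.

The shortest earlier argument known to us is due to Beggs \cite[\S10]{Beggs03}, cf.\ also \cite[Definition 5.5 and Proposition 5.6]{Beggs15}, who introduced the same notion of antisymmetry for right vector fields.
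He defines the value of a bracket on a $1$-form $\xi$ by a version of Cartan's formula, after choosing a preimage of $d\xi$ under the wedge product.
He then observes that the choice is immaterial and verifies linearity in $\xi$.
Evaluating on exact forms shows that this bracket is the composition.
Although he assumes the $1$-forms to be finitely generated and projective, this computation does not use the assumption.

Our argument shares with that of Beggs its use of the Leibniz rule, but dispenses with the rest of the construction.
We need no $2$-forms and no differential on $1$-forms, and there is no auxiliary formula to propose, preimage to choose, or linearity to verify.
Moreover, his argument shows that antisymmetry is sufficient, whereas here a single identity gives a condition that is both necessary and sufficient.
That identity is itself implicit in \cite{Symbols}, where it can be extracted by comparing the two computations with $2$-jets in Lemma 4.12 and in the proof of Theorem 5.16.
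Our contribution is to observe that it has an immediate first order proof, and that it implies the theorem on its own.

\subsection{Overview of results}
Let $\VF$ be the module of vector fields of a first order differential calculus $d\colon A\to\Omega^1_d$, and consider the $\bk$-linear map
\begin{equation}\label{eq:comp}
\comp\colon\VF\otimes\VF\longrightarrow\operatorname{End}_{\bk}(A),
\qquad
X\otimes Y\longmapsto Y\circ X.
\end{equation}
We prove (cf.\ Theorem \ref{theo:main}) that $\comp(t)$ is a vector field if and only if $t$ annihilates
\begin{equation}\label{eq:Q}
Q_d:=\Big\{\sum_j da_j\otimes_A db_j\ \Big|\ \sum_j a_j\,db_j=0\Big\}\subseteq\Omega^1_d\otimes_A\Omega^1_d.
\end{equation}
The statements of \cite{Symbols} are then obtained by comparing $Q_d$ with the symmetric forms used there.
\begin{itemize}
\item For every exterior algebra, $Q_d$ lies in the kernel of the wedge product, so antisymmetric tensors compose to vector fields.
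For the maximal exterior algebra the converse holds too (cf.\ Corollary \ref{cor:holonomic}).
This contains \cite[Theorem 5.16]{Symbols}.
\item The elemental symmetric forms are exactly $Q_d$.
This gives \cite[Theorem 5.32, Proposition 5.33, and Theorem 5.35]{Symbols}, without the hypothesis that $\Omega^1_d$ be flat (cf.\ Corollaries \ref{cor:elemental} and \ref{cor:brackets}).
\end{itemize}
From \cite{Jets,Symbols} we use only definitions, which we recall as they are needed.
The general theory of symbols and representability in \cite{Symbols} is of independent interest, and is neither used nor reproved here.

\subsection{Notation}
Throughout, $\bk$ is a commutative unital ring, $A$ is a unital associative $\bk$-algebra, $\otimes$ means $\otimes_{\bk}$, and all sums are finite.
We fix a \emph{first order differential calculus}: an $A$-bimodule $\Omega^1_d$ and a $\bk$-linear map $d\colon A\to\Omega^1_d$ with $d(ab)=(da)b+a\,db$ and $\Omega^1_d=A\,dA$.
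In particular, $d1=0$ and $\Omega^1_d=(dA)A$.
No other condition is imposed on $\Omega^1_d$.

\section{Vector fields}
In this section we unwind the definition of a vector field in terms of relations among $1$-forms.

\subsection{Differential relations}
We call the elements of
\begin{equation}
R_d:=\Big\{\sum_j a_j\otimes b_j\in A\otimes A\ \Big|\ \sum_j a_j\,db_j=0\Big\}
\end{equation}
\emph{relations}, and we write $N_d$ for the set of relations that also satisfy $\sum_j a_jb_j=0$.
By the Leibniz rule, $N_d$ is a subbimodule of $A\otimes A$.
Subtracting $\sum_j a_jb_j\otimes1$ from a relation shows that
\begin{equation}\label{eq:RN}
R_d=N_d+A\otimes1.
\end{equation}

\begin{defi}[{cf.\ \cite[\S2]{Jets} and \cite[Definition 5.1]{Symbols}}]
The \emph{$1$-jet module} is $J^1_dA:=(A\otimes A)/N_d$.
A $\bk$-linear map $\Delta\colon A\to A$ belongs to $\Diff^1_d(A,A)$ if $\Delta(b)=\widetilde\Delta([1\otimes b])$ for some left $A$-linear map $\widetilde\Delta\colon J^1_dA\to A$.
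It is a \emph{vector field} if, in addition, it vanishes on $\ker(d)$.
The vector fields form a $\bk$-module $\VF$.
\end{defi}

The next lemma is known, cf.\ \cite[Proposition 5.3]{Symbols}.
Its last condition describes vector fields in the sense of Borowiec \cite{Borowiec}.

\begin{lemma}\label{lemma:fields}
For a $\bk$-linear map $\Delta\colon A\to A$, the following are equivalent.
\begin{enumerate}
\item\label{f1} $\Delta\in\VF$;
\item\label{f2} $\sum_j a_j\Delta(b_j)=0$ whenever $\sum_j a_j\,db_j=0$;
\item\label{f3} $\Delta=\theta\circ d$ for a left $A$-linear map $\theta\colon\Omega^1_d\to A$, which is then unique.
\end{enumerate}
\end{lemma}
\begin{proof}
By definition, $\Delta\in\Diff^1_d(A,A)$ means that the map $a\otimes b\mapsto a\Delta(b)$ vanishes on $N_d$.
Under \eqref{f1}, it also vanishes on $A\otimes1$, because $d1=0$, so \eqref{eq:RN} gives \eqref{f2}.
Under \eqref{f2}, the formula $\theta(\sum_j a_j\,db_j)=\sum_j a_j\Delta(b_j)$, which is the only possible one, is unambiguous and gives \eqref{f3}.
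Under \eqref{f3}, $\Delta$ vanishes on $\ker(d)$, and $a\otimes b\mapsto a\Delta(b)=\theta(a\,db)$ vanishes on $N_d$, which is \eqref{f1}.
\end{proof}

\subsection{Interior product}
For $X\in\VF$, we denote the map $\theta$ of Lemma \ref{lemma:fields} by $\langle-,X\rangle$, so that
\begin{equation}
\langle a\,db,X\rangle=aX(b).
\end{equation}
Contracting twice defines a $\bk$-bilinear pairing of $\Omega^1_d\otimes_A\Omega^1_d$ with $\VF\otimes\VF$, namely
\begin{equation}\label{eq:pairing}
\pair{\alpha\otimes_A\beta}{X\otimes Y}:=\big\langle\alpha\langle\beta,X\rangle,Y\big\rangle\in A.
\end{equation}
It respects the tensor product over $A$ because $\langle-,X\rangle$ is left $A$-linear.
For $S\subseteq\Omega^1_d\otimes_A\Omega^1_d$, we put
\begin{equation}
S^\perp:=\{t\in\VF\otimes\VF\mid\pair{\sigma}{t}=0\text{ for all }\sigma\in S\}.
\end{equation}
In \cite{Symbols}, the annihilator of $S$ under \eqref{eq:pairing} is first formed in $\VF\otimes_A\VF$ and then pulled back to $\VF\otimes\VF$.
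This produces the same set $S^\perp$.

\section{Brackets of vector fields}
\subsection{Criterion for closure}
Recall the map $\comp$ and the set $Q_d$ from \eqref{eq:comp} and \eqref{eq:Q}.

\begin{theo}\label{theo:main}
Let $\Omega^1_d$ be any first order differential calculus over $A$, and let $t\in\VF\otimes\VF$.
Then $\comp(t)\in\VF$ if and only if $t\in Q_d^\perp$.
\end{theo}
\begin{proof}
Suppose that $\sum_j a_j\,db_j=0$, and let $X,Y\in\VF$.
Contracting with $X$ gives $\sum_j a_jX(b_j)=0$, and applying $d$ to this gives
\begin{equation}
\sum_j a_j\,d(X(b_j))=-\sum_j(da_j)X(b_j).
\end{equation}
Contracting with $Y$, we obtain
\begin{equation}\label{eq:key}
\sum_j a_j\comp(t)(b_j)=-\Pair{\sum_j da_j\otimes_A db_j}{t}
\end{equation}
for $t=X\otimes Y$, and hence for all $t$ by additivity.
The left side vanishes for all relations exactly when $\comp(t)\in\VF$, by Lemma \ref{lemma:fields}.
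The right side does so exactly when $t\in Q_d^\perp$.
\end{proof}

\begin{rmk}\label{rmk:order}
Every $\comp(t)$ vanishes on $\ker(d)$, since every vector field does.
Therefore $\comp(t)\in\VF$ is equivalent to $\comp(t)\in\Diff^1_d(A,A)$.
\end{rmk}

\subsection{Antisymmetrized vector fields}
Let $\Omega^\bullet_d$ be an \emph{exterior algebra} extending the calculus, that is, a differential graded algebra which is generated by $A$ and $dA$ and begins with $d\colon A\to\Omega^1_d$.

\begin{defi}[{cf.\ \cite[Definition 10.1]{Beggs03} and \cite[Definition 5.15]{Symbols}}]
The \emph{symmetric forms} of degree $2$ and the \emph{antisymmetrized vector fields} are, respectively,
\begin{equation}
S^2_d:=\ker\big(\wedge\colon\Omega^1_d\otimes_A\Omega^1_d\to\Omega^2_d\big),
\qquad
\Asym(\VF):=(S^2_d)^\perp.
\end{equation}
\end{defi}

The second degree $\Omega^2_{d,\max}$ of the \emph{maximal prolongation} is, by construction, the quotient of $\Omega^1_d\otimes_A\Omega^1_d$ by the subbimodule generated by $Q_d$, cf.\ \cite[Lemma 1.32]{BeggsMajid}.

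\begin{cor}\label{cor:holonomic}
Let $\Omega^\bullet_d$ be an exterior algebra over $A$.
\begin{enumerate}
\item\label{h1} If $t\in\Asym(\VF)$, then $\comp(t)\in\VF$.
\item\label{h2} If $\Omega^2_d=\Omega^2_{d,\max}$, then $\Asym(\VF)=\comp^{-1}(\VF)=\comp^{-1}(\Diff^1_d(A,A))$.
\end{enumerate}
\end{cor}
\begin{proof}\
\begin{enumerate}
\item Applying $d$ to $\sum_j a_j\,db_j=0$ gives $\sum_j da_j\wedge db_j=0$.
Thus $Q_d\subseteq S^2_d$, and Theorem \ref{theo:main} applies.
\item By Theorem \ref{theo:main} and Remark \ref{rmk:order}, it suffices to check the standard fact that $Q_d$ is already a subbimodule, so that $S^2_d=Q_d$.
By \eqref{eq:RN}, $Q_d$ is the image of the bimodule $N_d$ under $a\otimes b\mapsto da\otimes_A db$.
For $\sum_j a_j\otimes b_j\in N_d$ we have
\begin{equation}\label{eq:both}
\sum_j a_j\,db_j=0=\sum_j(da_j)b_j,
\end{equation}
the second equality coming from $d(\sum_j a_jb_j)=0$.
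Hence, for $e\in A$, the Leibniz rule gives
\[
\sum_j d(ea_j)\otimes_A db_j=e\sum_j da_j\otimes_A db_j,
\qquad
\sum_j da_j\otimes_A d(b_je)=\sum_j da_j\otimes_A(db_j)e,
\]
so $Q_d$ is stable under both actions.\qedhere
\end{enumerate}
\end{proof}

\begin{eg}
Maximality cannot be omitted from \eqref{h2}.
Take the de Rham $1$-forms on $\mathbb{R}^2$, and set $\Omega^n_d=0$ for $n\ge2$, so that $S^2_d=\Omega^1_d\otimes_A\Omega^1_d$.
For $t=\partial_x\otimes\partial_y-\partial_y\otimes\partial_x$ we have $\comp(t)=0\in\VF$, whereas $\pair{dy\otimes_A dx}{t}=1$.
\end{eg}

\section{Elemental brackets}
The remaining statements of \cite{Symbols} on the closure of brackets are phrased in terms of $2$-jets.
In this section we translate Theorem \ref{theo:main} into that language.

\subsection{Elemental symmetric forms}
Write $J:=J^1_dA$ and $u:=[1\otimes1]\in J$, so that $[a\otimes b]=aub$.
The $1$-forms are mapped into $J$ by the bimodule map $\iota$ with $\iota(da)=ua-au$, cf.\ \cite[\S2.2]{Jets}.
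The \emph{elemental $2$-jet module} $\check J^2_dA$ is the image of
\begin{equation}
\widehat p^{\,2}\colon A\otimes A\longrightarrow J\otimes_AJ,
\qquad
a\otimes b\longmapsto au\otimes_Aub.
\end{equation}
The holonomic $2$-jet module of an exterior algebra is a submodule of $J\otimes_AJ$ containing $\check J^2_dA$.
An operator on $A$ has elemental, respectively holonomic, \emph{order at most $2$} if it is of the form $b\mapsto f(u\otimes_Aub)$, with $f$ left $A$-linear on the corresponding jet module.
Every $\comp(t)$ has order at most $2$ in both senses: for $Y\circ X$, take $f$ to be the restriction of $\widetilde Y\circ(\id_J\otimes_A\widetilde X)$.
The \emph{symbol} $\varsigma^2_d$ of such an operator is its class modulo $\Diff^1_d(A,A)$.

\begin{defi}[{cf.\ \cite[Definitions 3.4 and 5.31]{Symbols}}]
The \emph{elemental symmetric forms} of degree $2$ are
\begin{equation}
\check S^2_d:=N_d/\ker(\widehat p^{\,2}|_{N_d})\cong\widehat p^{\,2}(N_d),
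\end{equation}
identified with a submodule of $\Omega^1_d\otimes_A\Omega^1_d$ through $\iota\otimes_A\iota\colon\Omega^1_d\otimes_A\Omega^1_d\to J\otimes_AJ$.
We put $\WAsym(\VF):=(\check S^2_d)^\perp$.
\end{defi}

In \cite{Symbols}, this identification is made when $\Omega^1_d$ is flat as a right module.
The following lemma shows that it is always available.
The expansion in its proof is the one used in \cite[Lemma 4.12]{Symbols}.

\begin{lemma}\label{lemma:elemental}
The map $\iota\otimes_A\iota$ is injective and sends $Q_d$ onto $\widehat p^{\,2}(N_d)$.
Thus $\check S^2_d=Q_d$.
\end{lemma}
\begin{proof}
By \eqref{eq:both}, the formulas $\rho(aub)=-(da)b$ and $\lambda(aub)=a\,db$ define maps $J\to\Omega^1_d$, which are right and left $A$-linear, respectively.
Both send $\iota(da)$ to $da$, so both are left inverses of $\iota$.
Hence $\rho\otimes_A\lambda$ is a well-defined left inverse of $\iota\otimes_A\iota$.
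Next, we have
\begin{equation}
\iota(da)\otimes_A\iota(db)=u\otimes_Aaub-u\otimes_Aabu+aub\otimes_Au-au\otimes_Aub.
\end{equation}
If we sum over $n=\sum_j a_j\otimes b_j\in N_d$, the first three terms vanish, because $\sum_j a_jub_j=0$ and $\sum_j a_jb_j=0$.
The last term gives $-\widehat p^{\,2}(n)$.
By \eqref{eq:RN}, the forms $\sum_j da_j\otimes_A db_j$ arising from such $n$ make up all of $Q_d$.
\end{proof}

\begin{cor}\label{cor:elemental}
For every first order differential calculus,
\begin{equation}
\WAsym(\VF)=\comp^{-1}(\VF)=\ker(\varsigma^2_d\circ\comp).
\end{equation}
\end{cor}
\begin{proof}
The first equality is Theorem \ref{theo:main} together with Lemma \ref{lemma:elemental}, and the second is Remark \ref{rmk:order}.
\end{proof}

\subsection{Characterization of brackets}
\begin{defi}[{cf.\ \cite[Definitions 5.17 and 5.34]{Symbols}}]
The \emph{elemental bracket} associated to a $\bk$-linear map $\wp\colon\VF\otimes\VF\to\WAsym(\VF)$ is
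\begin{equation}
[X,Y]^\wp_d:=\comp(\wp(Y\otimes X)).
\end{equation}
\end{defi}

Since $\Asym(\VF)\subseteq Q_d^\perp=\WAsym(\VF)$, this includes the brackets obtained from any exterior algebra.

\begin{rmk}
In \cite{Symbols}, $\wp$ is called a retract.
We do not require it to restrict to the identity on its target.
This is how the term is used in \cite[Proposition 5.20]{Symbols}, where $\wp(X\otimes Y)=X\otimes Y-Y\otimes X$, and in \cite[Theorem 5.35]{Symbols}, which allows $\wp=0$.
\end{rmk}

\begin{cor}\label{cor:brackets}
Let $\Omega^1_d$ be any first order differential calculus over $A$.
\begin{enumerate}
\item Every elemental bracket takes values in $\VF$.
\item Let $B$ be a $\bk$-linear endomorphism of $\VF\otimes\VF$ such that $[X,Y]:=\comp(B(X\otimes Y))$ lies in $\VF$ for all $X,Y\in\VF$.
Then $B$ factors uniquely through the inclusion of $\WAsym(\VF)$, and $[-,-]$ is the elemental bracket associated to $\wp(Y\otimes X):=B(X\otimes Y)$.
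\end{enumerate}
\end{cor}
\begin{proof}
Both points follow from $\WAsym(\VF)=\comp^{-1}(\VF)$.
The first is immediate.
For the second, the tensors $X\otimes Y$ span $\VF\otimes\VF$, so the image of $B$ lies in $\comp^{-1}(\VF)$.
\end{proof}

\end{document}
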